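\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thm-main}{Theorem \ref{main-thm}}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\caO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the structure theorem for fibrations\\ supported on rigid divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez-Alonso proved, under stability and numerical assumptions, that a fibred surface of relative irregularity $q_f\geq 2$ supported on a relatively rigid divisor has a second fibration over a curve of genus $q_f$. We give an elementary proof, which obtains the second fibration as the Stein factorization of an explicit rational function. It involves only smooth fibres, so the stability and numerical assumptions can be dropped.
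\end{abstract}

\section{Introduction}

A basic question about a fibred surface $f\colon S\to B$ is how much of its global geometry can be read from the first-order deformations of its fibres. One way to describe such a deformation, which goes back to Collino and Pirola \cite{CP}, is through the divisors on which it is \emph{supported} (Definition \ref{df-supp}). Supporting divisors are relevant to Xiao's problem of bounding the relative irregularity $q_f=q(S)-g(B)$ in terms of the genus $g$ of the fibres. Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} used them to show that $q_f\leq g-c_f$ when $f$ is not isotrivial, $c_f$ being the Clifford index of the general fibre. One of the two cases in their proof is settled by the following result.

\begin{theorem}[Gonz\'alez-Alonso \cite{GA}] \label{thm-GA}
Let $f\colon S\to B$ be a stable fibration of a compact surface, with $q_f\geq 2$, supported on an effective divisor $D$ such that
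\begin{enumerate}
\item[(a)] no component of $D$ lies in a fibre,
\item[(b)] every component $C$ of a fibre satisfies $D\cdot C\leq 2g(C)-2-C^2$, and
\item[(c)] $h^0(F,\caO_F(D_{|F}))=1$ for at least one smooth fibre $F$.
\end{enumerate}
Then $S$ has a second fibration $h\colon S\to B'$ with $g(B')=q_f$. The map $(f,h)\colon S\to B\times B'$ is a covering, and $q(S)=q(B\times B')$.
\end{theorem}

Here, as in the proof given in \cite{GA}, a covering is a surjective morphism of surfaces. That proof first turns the splittings given on general fibres into a splitting over all of $S$, by means of relative $\mathcal{E}xt$ sheaves and their base change at the nodal fibres. It then saturates the resulting subsheaf of $\Omega^1_S$, counts its sections through a direct image computation, and applies the Castelnuovo--de Franchis theorem.

The rigid case has since been approached in several other ways. In \cite[Section 4]{BGN} the Volumetric Theorem of Pirola and Zucconi \cite{PZ} is used to show that the fibres cover a fixed curve. Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST} glue the splittings over a disc and prove a Castelnuovo--de Franchis theorem for tubular neighbourhoods of fibres. For semistable fibrations, Pirola and Torelli \cite{PT} and Rizzi and Zucconi \cite{RZ1} lift forms with vanishing Massey products to forms with vanishing wedge products, and again conclude with a theorem of Castelnuovo--de Franchis type. In \cite{RZ2} this is combined with relative $\mathcal{E}xt$ sheaves to give an analogue of Theorem \ref{thm-GA} in any dimension, up to \'etale base change; see also \cite{RZ3}. These works treat local families, flat bundles or higher-dimensional fibres, which we do not consider. Our purpose is to give a direct proof of Theorem \ref{thm-GA}, in the following stronger form.

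\begin{thm-main}
Let $f\colon S\to B$ be a fibration with $q_f\geq 2$. Assume that, for infinitely many smooth fibres $F$, the Kodaira--Spencer class is supported on some rigid divisor of $F$. Then there is a fibration $h\colon S\to B'$ with $g(B')=q_f$ such that $(f,h)\colon S\to B\times B'$ is surjective. In particular $q(S)=q(B\times B')$.
\end{thm-main}

The proof is a separation of variables. Let $t$ be a coordinate on $B$, and let $\varphi$ be the rational function given on each fibre by the ratio of two fixed holomorphic $1$-forms of $S$. Write any holomorphic $1$-form as
\[
\omega=a\,dt+e\,d\varphi .
\]
Rigidity forces $a$ to be constant on the fibres of $f$. Since $\omega$ is closed, $e$ is then algebraic over $\mC(\varphi)$, and $h$ is the Stein factorization of $\varphi$. Nothing has to be glued or extended across singular fibres, because $a$ and $e$ are rational functions on $S$ from the start. The Castelnuovo--de Franchis theorem is not needed either.

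Two of the ideas are borrowed. Lemma \ref{lem-field} is a dual, one-fibre form of the way rigidity is used in \cite{GA} and \cite{BGN}. Differentiating a linear relation between closed forms, as we do in Lemma \ref{lem-key}, is the device of the classical proof of the Castelnuovo--de Franchis theorem \cite[Chapter X]{Bea}. What we add is that this device already works along a single fibre, for two forms whose wedge product need not vanish.

The proof is in Section \ref{sect-proof}. It uses two well-known facts on $1$-forms, which are proved in the Appendix. Section \ref{sect-finite} is a complement: it shows that the discarded hypotheses make the covering a finite morphism.

\section{Fibrations supported on rigid divisors} \label{sect-proof}

We work over $\mC$. A \emph{fibration} is a surjective morphism with connected fibres from a smooth compact surface to a smooth curve. We fix a fibration $f\colon S\to B$ with $q_f\geq 2$. Its genus is $g\geq q_f\geq 2$, so that $(K_S+nF)^2>0$ for a fibre $F$ and $n\gg0$. Hence $S$ is projective \cite[IV.6]{BHPV}, its holomorphic $1$-forms are closed, and $q(S)=h^0(S,\Omega^1_S)$.

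We also fix a non-constant rational function $t$ on $B$, and regard it as a function on $S$. A fibre $F=f^{-1}(b)$ will be called \emph{ordinary} if it is smooth and $t$ is regular at $b$ with $dt(b)\neq0$. This excludes only finitely many fibres.

For a $1$-form $\omega$ on $S$ we write $\omega_{|F}$ for its pull-back to $F$. In contrast, an identity holds \emph{along} $F$ if it holds between forms on $S$ at the general point of $F$. If $F$ is ordinary and $u\in\mC(S)$ is regular at the general point of $F$, then clearly
\begin{equation} \label{eq-const}
u_{|F}\text{ is constant}\quad\Longleftrightarrow\quad du\wedge dt=0\text{ along }F.
\end{equation}

\subsection{The vector field along a fibre}

The Kodaira--Spencer class $\xi_F\in H^1(F,T_F)$ of a smooth fibre is defined up to a non-zero scalar. If $F$ is ordinary, it is the image of $1$ under the connecting homomorphism of
\begin{equation} \label{eq-tangent}
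0\longrightarrow T_F\longrightarrow T_{S|F}\stackrel{dt}{\longrightarrow}\caO_F\longrightarrow 0 .
\end{equation}

\begin{definition}[\cite{CP,GA}] \label{df-supp}
Let $E$ be an effective divisor on a smooth fibre $F$. It is \emph{rigid} if $h^0(F,\caO_F(E))=1$. The class $\xi_F$ is \emph{supported on} $E$ if its image in $H^1(F,T_F(E))$ is zero. The fibration $f$ is \emph{supported on} an effective divisor $D\subset S$ if $\xi_F$ is supported on $D_{|F}$ for general $F$.
\end{definition}

\begin{lemma} \label{lem-field}
Let $F$ be an ordinary fibre such that $\xi_F$ is supported on a rigid divisor $E$. Then there is $v\in H^0(F,T_{S|F}(E))$ with $dt(v)=1$, and the function $\omega(v)$ is constant on $F$ for every $\omega\in H^0(S,\Omega^1_S)$.
\end{lemma}

\begin{proof}
Twist (\ref{eq-tangent}) by $\caO_F(E)$. The obstruction to lifting $1\in H^0(F,\caO_F(E))$ is the image of $\xi_F$ in $H^1(F,T_F(E))$, so a lifting $v$ exists. Moreover $\omega(v)\in H^0(F,\caO_F(E))=\mC$.
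\end{proof}

\subsection{The second fibration}

Choose $\eta_1,\eta_2\in H^0(S,\Omega^1_S)$ linearly independent modulo $f^*H^0(B,\omega_B)$. By Lemma \ref{lem-kernel}, they remain independent on every ordinary fibre $F$. In particular $dt,\eta_1$ form a basis of the cotangent space of $S$ at the general point of $F$. Hence
\begin{equation} \label{eq-phi}
\eta_2=\varphi\,\eta_1+\psi\,dt
\end{equation}
for unique $\varphi,\psi\in\mC(S)$, which are regular at the general point of every ordinary fibre. The function $\varphi_{|F}=\eta_{2|F}/\eta_{1|F}$ is not constant, so by (\ref{eq-const}) the forms $dt,d\varphi$ are also a basis at the general point of $F$.

\begin{lemma} \label{lem-key}
For $F$ and $v$ as in Lemma \ref{lem-field}, we have $d\varphi(v)=0$.
\end{lemma}

\begin{proof}
Put $c_i=\eta_i(v)\in\mC$. Evaluating (\ref{eq-phi}) on $v$ gives $c_1\varphi+\psi=c_2$ on $F$. By (\ref{eq-const}), $d\psi\wedge dt=-c_1\,d\varphi\wedge dt$ along $F$. Since $\eta_1$ and $\eta_2$ are closed, differentiating (\ref{eq-phi}) now gives
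\[
0=d\varphi\wedge\eta_1+d\psi\wedge dt=d\varphi\wedge(\eta_1-c_1\,dt)\quad\text{along }F .
\]
The form $\eta_1-c_1\,dt$ is non-zero along $F$, so $d\varphi$ is a multiple of it there. But $(\eta_1-c_1\,dt)(v)=0$.
\end{proof}

\begin{theorem} \label{main-thm}
Let $f\colon S\to B$ be a fibration with $q_f\geq 2$. Assume that, for infinitely many smooth fibres $F$, the Kodaira--Spencer class is supported on some rigid divisor of $F$. Then there is a fibration $h\colon S\to B'$ with $g(B')=q_f$ such that $(f,h)\colon S\to B\times B'$ is surjective. In particular $q(S)=q(B\times B')$.
\end{theorem}

\begin{proof}
Blow up $S$ until $\varphi$ becomes a morphism $\widetilde S\to\mP^1$, and let $\widetilde S\to B'\to\mP^1$ be its Stein factorization. Then $\mC(B')$ is the algebraic closure of $\mC(\varphi)$ in $\mC(S)$. Let $h\colon S\dashrightarrow B'$ be the induced rational map.

Take any $\omega\in H^0(S,\Omega_S^1)$ and write
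\[
\omega=a\,dt+e\,d\varphi,
\]
where $a,e\in\mC(S)$ are regular at the general point of every ordinary fibre. If $F$ and $v$ are as in Lemma \ref{lem-field}, then Lemma \ref{lem-key} gives $a_{|F}=\omega(v)$, which is a constant. By (\ref{eq-const}), the rational $2$-form $da\wedge dt$ vanishes along infinitely many fibres, hence identically. Therefore
\[
de\wedge d\varphi=d\omega-da\wedge dt=0 .
\]
This means that $e$ is algebraic over $\mC(\varphi)$, so $\beta=e\,d\varphi$ is a rational $1$-form on $B'$.

Now fix an ordinary fibre $F$. Since $\varphi_{|F}$ is not constant, $h$ induces a surjective morphism $h_F\colon F\to B'$. We have $h_F^*\beta=\omega_{|F}$, so $\beta$ is holomorphic by Lemma \ref{lem-holom}. Thus the image $V$ of the restriction map $H^0(S,\Omega^1_S)\to H^0(F,\omega_F)$ satisfies
\begin{equation} \label{eq-V}
V\subseteq h_F^*H^0(B',\omega_{B'}).
\end{equation}
As $\dim V=q_f$ (Lemma \ref{lem-kernel}), we get $g(B')\geq q_f>0$. The exceptional curves of $\widetilde S\to S$ are rational, so they map to points of $B'$. Hence $h$ is a morphism, and it has connected fibres. Holomorphic forms on $B'$ now pull back to holomorphic forms on $S$, so (\ref{eq-V}) is an equality and $g(B')=q_f$.

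Finally, every ordinary fibre of $f$ maps onto $B'$. So $(f,h)$ is surjective, and $q(B\times B')=g(B)+q_f=q(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GA}]
By (c) and upper semicontinuity, the effective divisor $D_{|F}$ is rigid for general $F$. It also supports $\xi_F$ for general $F$, so Theorem \ref{main-thm} applies.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{main-thm} served only to provide, along infinitely many ordinary fibres, a meromorphic vector field $v$ with $dt(v)=1$ and all $\omega(v)$ constant. This weaker condition is equivalent to the conclusion. Indeed, if $h$ exists, then every holomorphic $1$-form on $S$ is a sum $f^*\alpha+h^*\beta$, and one can take $v$ tangent to the fibres of $h$.
\end{remark}

\section{Finiteness of the covering} \label{sect-finite}

In Theorem \ref{main-thm} the map $\pi=(f,h)$ may contract curves, as happens for a blow-up of $B\times B'$. We now show that the additional hypotheses of Theorem \ref{thm-GA} prevent this. That theorem therefore also holds if coverings are required to be finite. Of stability we only use that the fibres are reduced.

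\begin{proposition}
Under the hypotheses of Theorem \ref{thm-GA}, the morphism $\pi$ is finite.
\end{proposition}

\begin{proof}
Suppose that $\pi^{-1}(b,b')$ contains some curves, and let $\Delta$ be their union. Since $\varphi$ does not depend on the choice of $t$, we may assume that $t$ has a simple zero at $b$. Choose $y\in\mC(B')$ with a simple zero at $b'$, and put $\theta=dt\wedge dy/y$. An irreducible curve $\Gamma$ meeting $\Delta$ is of one of three types.
\begin{enumerate}
\item $\Gamma\subseteq f^{-1}(b)$. The fibre is reduced, so at the general point of $\Gamma$ we have $y=t^mu$ with $u$ a unit, and $\theta=dt\wedge du/u$. Hence $\ord_\Gamma\theta\geq0$. Equality holds if $\Gamma\not\subseteq\Delta$, because then $u=y$ is not constant on $\Gamma$.
\item $\Gamma\subseteq h^{-1}(b')$ and $\Gamma\not\subseteq\Delta$. Then $y$ vanishes on $\Gamma$ and $t$ is not constant on it, so $\ord_\Gamma\theta=-1$.
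\item $\Gamma$ dominates both $B$ and $B'$. Let $F$ be a general fibre, and let $v$ be given by Lemma \ref{lem-field} with $E=D_{|F}$. Since $dy$ is a multiple of $d\varphi$, Lemma \ref{lem-key} shows that the contraction of $\theta$ with $v$ is $dy/y$. This form does not vanish at the points of $\Gamma\cap F$, and the poles of $v$ are bounded by $D_{|F}$. Hence $\ord_\Gamma\theta\leq\ord_\Gamma D$.
\end{enumerate}
Let $A\geq0$ be the part of the canonical divisor $\Div\theta$ supported on $\Delta$, and let $G$ be the sum of the curves of type 2. For any component $C$ of $\Delta$ we have
\[
D\cdot C\leq K_S\cdot C\leq(A+D-G)\cdot C ,
\]
the first inequality by (b) and adjunction, and the second by (a) and the list above. Thus $A\cdot C\geq G\cdot C\geq0$, and so $A^2\geq0$. But $A$ is orthogonal to the pull-back by $\pi$ of an ample divisor, so $A=0$ by the Hodge index theorem. It follows that $G\cdot\Delta=0$, that is, there are no curves of type 2. The connected fibre $h^{-1}(b')$ is then equal to $\Delta$ as a set. This is impossible, because $\pi$ maps it onto $B\times\{b'\}$.
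\end{proof}

\section{Appendix: Two facts on holomorphic $1$-forms}

Both statements are classical, and we include the proofs for completeness.

\begin{lemma} \label{lem-holom}
Let $p\colon C'\to C$ be a surjective morphism of smooth compact curves, and let $\beta$ be a rational $1$-form on $C$. If $p^*\beta$ is holomorphic, then so is $\beta$.
\end{lemma}

\begin{proof}
If $p$ has ramification index $m$ at $x$, then $\ord_x p^*\beta+1=m\,(\ord_{p(x)}\beta+1)$.
\end{proof}

\begin{lemma} \label{lem-kernel}
Let $F$ be a smooth fibre of a fibration $f\colon S\to B$ of a projective surface. The restriction map $H^0(S,\Omega^1_S)\to H^0(F,\omega_F)$ has kernel $f^*H^0(B,\omega_B)$, and hence rank $q_f$.
\end{lemma}

\begin{proof}
Pull-backs from $B$ clearly lie in the kernel. Conversely, assume $\omega_{|F}=0$. Since $\omega$ is closed and all smooth fibres $F'$ are homologous, $\int_{F'}i\,\omega\wedge\overline\omega=0$, that is, $\omega_{|F'}=0$. Hence $\omega=u\,dt$, with $t\in\mC(B)$ non-constant and $u\in\mC(S)$. From $du\wedge dt=d\omega=0$ and the connectedness of the fibres we get $u\in\mC(B)$. Finally, $u\,dt$ is holomorphic on $B$ by Lemma \ref{lem-holom}, applied to a smooth hyperplane section of $S$.
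\end{proof}

\end{document}
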